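\documentclass[11pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{main}{Theorem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\f}{\infty}

\begin{document}

\title[Counting expansions with digits $0,1,q$]{Counting expansions with digits $0,1,q$: a short proof of the theorem of Dajani, Jiang, Kong and Li}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider expansions in a base $q>1$ with digits $0,1,q$. Dajani, Jiang, Kong and Li proved that some number has exactly $\aleph_0$ expansions if and only if $q\ge2$, and that, for each integer $k\ge 2$, some number has exactly $k$ expansions if and only if
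\[
q(q-1)(q-2)>1.
\]
We prove this from first principles by following points under the three maps $x\mapsto qx-d$. The proof needs no lexicographic criterion and no earlier result on expansions. The same lemmas also give short proofs of their two theorems on the sizes of the corresponding sets of numbers.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The theory of expansions in a non-integer base goes back to R\'enyi \cite{Renyi} and Parry \cite{Parry}. In such a base a number usually has many expansions. For the digits $0,1$, Erd\H{o}s, Jo\'o and Komornik \cite{EJK} found that every point of $(0,1/(\beta-1))$ has a continuum of them when the base $\beta$ is below the golden ratio. For larger $\beta$ it is a delicate matter to decide which cardinalities occur; see \cite{Baker15,Sidorov}. Analogues of the golden ratio were determined by Komornik, Lai and Pedicini \cite{KLP} for three-letter alphabets, and by Baker \cite{Baker14} for alphabets of consecutive integers. Simon and Xiao \cite{SX} recently studied the number of codings in general self-similar sets on the line.

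This paper concerns an alphabet for which the answer is completely known. Fix $q>1$. An \emph{expansion} of a real number $x$ is a sequence $(d_i)\in\set{0,1,q}^\N$ whose \emph{value}
\[
(d_1d_2\ldots)_q:=\sum_{i=1}^\f d_iq^{-i}
\]
equals $x$. We write $E_q$ for the set of all values. For $k=1,2,\ldots,\aleph_0$ or $2^{\aleph_0}$, let $\U_q^{(k)}$ consist of the numbers with exactly $k$ expansions, and put
\[
\U_q:=\U_q^{(1)},\qquad \B_k:=\set{q>1:\ \U_q^{(k)}\ne\emptyset}.
\]
Let $q_c\approx2.32472$ be the real root of $x^3-3x^2+2x-1$, and let $q^*=(3+\sqrt5)/2$. The set $E_q$ was studied by Ngai and Wang \cite{NW}, and the set $\U_q$ by Zou, Lu and Li \cite{ZLL}. Our purpose is to give a simple proof of the following main theorem of Dajani, Jiang, Kong and Li.

\begin{main}[\cite{DJKL}]\label{th:1}
One has $\B_{2^{\aleph_0}}=(1,\f)$ and $\B_{\aleph_0}=[2,\f)$, while $\B_k=(q_c,\f)$ for every integer $k\ge2$.
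\end{main}

The proof in \cite{DJKL} rests on several earlier results. From \cite{ZLL} it takes the description of $\U_q$ for $q\le q_c$, a theorem on the bases $q<2$, two lexicographic criteria for uniqueness, and the monotonicity of quasi-greedy expansions in the base. It also uses a theorem of Ge and Tan \cite{GT} for $q=2$, and Baker's null infinite points \cite{Baker15}. It determines $\B_2$ before the other $\B_k$, and treats the ranges $q\le q^*$ and $q>q^*$ separately. Later, Dajani, Jiang, Kong, Li and Xi \cite{DJKLX} dealt with a general class of overlapping self-similar sets. That class requires a gap between two first-level intervals, so it contains $E_q$ only for $q>q^*$, and reaches neither threshold in Theorem \ref{th:1}.

We use none of these results. For $q\le q_c$, a four-step itinerary takes every interior point to a place where two digits are available, and a minimal counterexample then excludes all finite cardinalities at once, including $1$. The first two steps already settle $q<2$. The last step works when $q(q-1)(q-2)\le1$, and the opposite inequality directly produces unique expansions for all $q>q_c$.

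The ideas that we do borrow are the following. Steering an orbit into an overlap in order to make expansions branch is a standard method, which we use in the form given by Baker \cite[Sections 2 and 3]{Baker14}; he attributes the branching argument to Sidorov. The substitution of $0q$ for $10$, the sequences with widely spaced $q$'s, the test sequences $0q^\f$ and $0q^{k-1}c_1c_2\ldots$, and the induction on $k$ all come from \cite{DJKL}; see also \cite{DJKLX}. Our contribution is the direct treatment of the two sides of $q_c$ in Lemmas \ref{lem:unique} and \ref{lem:small}, which replaces all the imported results.

With little extra work we recover the other two theorems of \cite{DJKL}.

\begin{main}[\cite{DJKL}]\label{th:2}\mbox{}
\begin{enumerate}[{\rm(i)}]
\item The set $\U_q$ has positive Hausdorff dimension exactly when $q>q_c$.
\item If $k\ge2$ is an integer and $q\in\B_k$, then $\dim_H\U_q^{(k)}=\dim_H\U_q$.
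\end{enumerate}
\end{main}

\begin{main}[\cite{DJKL}]\label{th:3}\mbox{}
\begin{enumerate}[{\rm(i)}]
\item If $q\in[2,q_c]\cup[q^*,\f)$, then $\U_q^{(\aleph_0)}$ has cardinality $\aleph_0$.
\item The sets $\U_q^{(2^{\aleph_0})}$ and $E_q$ have the same Hausdorff dimension for every $q>1$.
\end{enumerate}
\end{main}

Section \ref{sec:unique} introduces the maps and constructs unique expansions. Theorem \ref{th:1} is proved in Section \ref{sec:1}. Sections \ref{sec:2} and \ref{sec:3} deduce Theorems \ref{th:2} and \ref{th:3}, using only textbook facts about dimension, and Section \ref{sec:remarks} contains an example and a remark.

\section{Orbits and unique expansions}\label{sec:unique}

As usual, $w^n$ and $w^\f$ denote repetitions of a word $w$. The \emph{tails} of a sequence $(d_i)$ are the sequences $d_nd_{n+1}\ldots$ with $n\ge1$. Put
\[
p:=(1^\f)_q=\frac1{q-1},\qquad M:=(q^\f)_q=qp=p+1,\qquad b:=(1q^\f)_q=p+\frac1q .
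\]
For each digit $d$ let $T_d(x)=qx-d$, and let $\phi_d$ be the inverse map. For a word $w=d_1\ldots d_n$ write $\phi_w=\phi_{d_1}\circ\cdots\circ\phi_{d_n}$. The maps $T_0,T_1,T_q$ fix $0,p,M$ respectively, and multiply distances by $q$. We also have
\begin{equation}\label{eq:swap}
\phi_{10}=\phi_{0q},
\end{equation}
so exchanging the words $10$ and $0q$ does not change the value of a sequence.

Let $N(x)$ be the cardinality of the set of expansions of $x$. Then $N(0)=N(M)=1$, and $N$ vanishes outside $[0,M]$. Sorting expansions by their first digit gives
\begin{equation}\label{eq:N}
N(x)=N(T_0x)+N(T_1x)+N(T_qx).
\end{equation}
The digit $d$ can contribute only if $x$ lies in $I_d:=\phi_d([0,M])$, where
\[
I_0=[0,p],\qquad I_1=[1/q,b],\qquad I_q=[1,M].
\]
If an orbit $x,\ T_{d_1}x,\ T_{d_2}T_{d_1}x,\ldots$ stays in $[0,M]$, then $(d_i)$ is an expansion of $x$, because the point reached after $n$ steps is $q^n(x-\sum_{i\le n}d_iq^{-i})$.

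The three special bases $2<q_c<q^*$ enter through the equivalences
\begin{equation}\label{eq:bases}
q<2\iff p>1,\qquad q\le q_c\iff q(q-2)\le p,\qquad q\le q^*\iff b\ge1 .
\end{equation}
When $b\ge 1$ the intervals $I_d$ cover $[0,M]$, so an orbit can always be continued inside $[0,M]$. Thus
\begin{equation}\label{eq:exist}
b\ge1\quad\Longrightarrow\quad N(x)\ge1\ \text{ for all }x\in[0,M].
\end{equation}

For $q>2$, no point of
\[
F:=[0,1/q)\cup(p,1)\cup(b,M]
\]
lies in two of the intervals $I_d$. Hence \emph{a sequence all of whose tails have values in $F$ is the unique expansion of its value}: its digits are forced one after another. Note also that
\begin{equation}\label{eq:jump}
q>2\ \text{ and }\ y>p\quad\Longrightarrow\quad \phi_q(y)>\phi_q(p)=p+\frac{q-1}q>b .
\end{equation}

\begin{lemma}\label{lem:unique}
Let $q>q_c$. There is an $m\ge1$ such that every infinite concatenation of the words $1^mq$ and $1^{m+1}q$ has its value in $\U_q\cap(p,1)$.
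\end{lemma}

\begin{proof}
By \eqref{eq:bases} we have $p<q(q-2)=T_qT_1(1)$, which means that $(1q1^\f)_q<1$. Choose $m$ so large that $(1q1^mq^\f)_q<1$.

Every tail of a concatenation has value greater than $p$, since its digits are at least $1$ and some equal $q$. So a tail starting with $q$ has value greater than $b$, by \eqref{eq:jump}. A tail starting with $1$ starts with $1^j1q1^m$ for some $j\ge0$. Its value is less than $1$, by the choice of $m$ and because $\phi_1$ maps $[0,1)$ into itself. Thus all tails have values in $F$, and the whole sequence has its value in $(p,1)$.
\end{proof}

\section{Proof of Theorem \ref{th:1}}\label{sec:1}

All the non-existence statements in the theorem come from one lemma.

\begin{lemma}\label{lem:small}
Let $0<x<M$.
\begin{enumerate}[{\rm(i)}]
\item If $q<2$, then $N(x)=2^{\aleph_0}$.
\item If $2\le q\le q_c$, then $N(x)$ is infinite.
\end{enumerate}
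\end{lemma}

\begin{proof}
Starting from $x$, apply $T_q$ as long as the current point exceeds $1$. Since $T_q$ repels from $M$ and $T_q(1)=0$, we arrive in $(0,1]$. Next apply $T_0$ as long as the current point is at most $1/q$. We arrive at a point
\[
y\in(1/q,1]
\]
without having left $(0,M)$.

(i) Here $1/q<y<p$, so both $T_0y$ and $T_1y$ lie in $(0,M)$. Choose either one and start again. Each infinite sequence of these binary choices yields an expansion of $x$, and different sequences yield different expansions.

(ii) We continue the orbit until it meets
\[
S:=(1/q,p]\cup(1,b].
\]
If $y\notin S$, then $p<y\le1$. Apply $T_1$ as long as the current point is at most $1$. Since $T_1$ repels from $p$, we arrive at a point $z\in(1,q-1]$. If also $z\notin S$, then $b<z\le q-1$, and two uses of $q(q-2)\le p$ give
\[
\frac1q=p-\frac pq\le p-(q-2)=T_qb<T_qz\le q(q-2)\le p .
\]
So in every case the orbit of $x$ reaches a point $s\in S$.

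Suppose that $N$ takes a finite value on $(0,M)$, and choose $x\in(0,M)$ with $N(x)$ least. Two of the three distinct points $T_ds$ lie in $(0,M]$: take $d=0,1$ if $s\in(1/q,p]$, and $d=1,q$ if $s\in(1,b]$. One of the two lies in $(0,M)$, so it has at least $N(x)$ expansions. The other has at least one, by \eqref{eq:exist}. Now \eqref{eq:N} gives $N(x)\ge N(s)\ge N(x)+1$, a contradiction.
\end{proof}

In the other direction, a single point of $\U_q\cap(p,1)$ produces every finite cardinality. This is the induction of \cite{DJKL}.

\begin{lemma}\label{lem:count}
Let $q>2$ and $y\in\U_q\cap(p,1)$. Then $x_k:=\phi_{0q^{k-1}}(y)$ satisfies $N(x_k)=k$ for all $k\ge1$.
\end{lemma}

\begin{proof}
Let $y_0=y$ and $y_k=\phi_q(y_{k-1})$. For $k\ge1$ we have $y_k>b$ by \eqref{eq:jump}, so $N(y_k)=N(y_{k-1})=\cdots=1$. Since $x_1=y/q<1/q$, also $N(x_1)=N(y)=1$. Finally, $x_{k+1}\le p<1$, while $T_0x_{k+1}=y_k$ and, by \eqref{eq:swap}, $T_1x_{k+1}=x_k$. Hence \eqref{eq:N} reads $N(x_{k+1})=1+N(x_k)$.
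\end{proof}

\begin{proof}[Proof of Theorem \ref{th:1}]
By \eqref{eq:swap}, all infinite concatenations of $10$ and $0q$ have the same value. Therefore $\B_{2^{\aleph_0}}=(1,\f)$.

Since $N(0)=N(M)=1$, Lemma \ref{lem:small} shows that $\B_{\aleph_0}\subseteq[2,\f)$, and that $\B_k\subseteq(q_c,\f)$ for every integer $k\ge2$. Lemmas \ref{lem:unique} and \ref{lem:count} show that $(q_c,\f)\subseteq\B_k$.

Lastly, let $q\ge2$. Then $T_1p=p$, $T_0p=M$ and $T_qp=q(p-1)\le0$, with equality only for $q=2$. So the expansions of $p$ are $1^\f$, the sequences $1^n0q^\f$, and, if $q=2$, the sequences $1^nq0^\f$, where $n\ge0$. Thus $N(p)=\aleph_0$ and $q\in\B_{\aleph_0}$.
\end{proof}

\section{Proof of Theorem \ref{th:2}}\label{sec:2}

We use the following standard facts (see \cite{Falconer}). Hausdorff dimension is monotone, countably stable and invariant under similarities. If a non-empty compact set is the disjoint union of its images under finitely many similarities with ratios $r_i\in(0,1)$, then its dimension $t$ is given by Moran's formula $\sum_i r_i^t=1$.

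As in \cite{DJKL}, we compare $\U_q^{(k)}$ with the numbers whose unique expansion starts with $1$. For a set $A$ of reals let $\widehat A:=\bigcup_w\phi_w(A)$, the union being over all finite words, including the empty one. Then $\dim_H\widehat A=\dim_HA$.

\begin{lemma}\label{lem:isolated}
If $1\le N(x)\le\aleph_0$, then $x\in\widehat{\U_q}$.
\end{lemma}

\begin{proof}
The expansions of $x$ form a non-empty, at most countable, compact subset of $\set{0,1,q}^\N$. Such a set has an isolated point. So some word $w$ is a prefix of exactly one expansion of $x$, and $\phi_w^{-1}(x)\in\U_q$.
\end{proof}

\begin{lemma}\label{lem:gap}
Let $q>2$ and $V:=\U_q\cap(p,1)$. Then $\dim_HV=\dim_H\U_q$.
\end{lemma}

\begin{proof}
A unique expansion contains neither $10$ nor $0q$, by \eqref{eq:swap}. Its tails are again unique expansions, so none of them is $1^\f$. If it has no digit $1$, it is therefore $q^\f$ or $q^n0^\f$ with $n\ge0$. Otherwise it has a tail starting with $1q$, whose value $y\in\U_q$ satisfies $p<2/q\le y\le b$. If $y\ge1$, then $b\ge1$, and \eqref{eq:exist} applied to $T_qy$ gives $y$ a second expansion. So $y\in V$. We conclude that $\U_q\setminus\widehat V$ is countable.
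\end{proof}

\begin{proof}[Proof of Theorem \ref{th:2}]
(i) For $q\le q_c$, Lemma \ref{lem:small} gives $\U_q=\set{0,M}$. For $q>q_c$, the values in Lemma \ref{lem:unique} form a compact set $K\subseteq\U_q$ with $K=\phi_{1^mq}(K)\cup\phi_{1^{m+1}q}(K)$. The union is disjoint by uniqueness of expansions, so $\dim_HK>0$ by Moran's formula.

(ii) Here $q>q_c$, and $\phi_{0q^{k-1}}(V)\subseteq\U_q^{(k)}\subseteq\widehat{\U_q}$ by Lemmas \ref{lem:count} and \ref{lem:isolated}. Both outer sets have dimension $\dim_H\U_q$, by Lemma \ref{lem:gap}.
\end{proof}

\section{Proof of Theorem \ref{th:3}}\label{sec:3}

Both parts use an observation from \cite{DJKL}: if an expansion of $x$ contains $10$ or $0q$ infinitely often, then $N(x)=2^{\aleph_0}$. Indeed, \eqref{eq:swap} can be applied independently at infinitely many disjoint places.

\begin{lemma}\label{lem:large}
Let $q\ge q^*$. A sequence that contains neither $10$ nor $0q$, and is not eventually constant, is the unique expansion of its value.
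\end{lemma}

\begin{proof}
We have $p<b\le1$. Let $y$ be the value of a tail. If the tail starts with $q$, then $y>1\ge b$. If it starts with $1$, then it starts with $1^jq$ for some $j\ge1$, so $p<\phi_{1^j}(1)\le y<b\le1$. If it starts with $0$, then it starts with $0^j1$ for some $j\ge1$, so $y<q^{-j}\le1/q$ by the previous case. In each case $y\in F$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:3}]
(i) For $q\ge2$ and $0<x\le1$, equation \eqref{eq:N} gives $N(x/q)=N(x)+N(x-1)$, and $N(x-1)\le1$. Since $N(p)=\aleph_0$, all the points $p/q^n$, $n\ge0$, lie in $\U_q^{(\aleph_0)}$. It remains to see that this set is at most countable. For $q\le q_c$ this follows from Lemma \ref{lem:isolated}, because $\U_q=\set{0,M}$.

Let $q\ge q^*$ and $N(x)=\aleph_0$. By compactness, some expansion of $x$ is a limit of other expansions of $x$. None of its tails is then a unique expansion. It contains $10$ and $0q$ only finitely often, so by Lemma \ref{lem:large} it is eventually constant. There are only countably many such sequences.

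(ii) We use the familiar device of passing to a separated subsystem (cf.~\cite{Falconer89}). Let $W_n$ be a maximal set of words of length $n$ for which the intervals $\phi_w([0,M])$, $w\in W_n$, are pairwise disjoint. By maximality, $E_q$ is covered by $|W_n|$ intervals of length $3Mq^{-n}$. Hence
\[
\dim_HE_q\le\liminf_{n\to\f}\frac{\log|W_n|}{n\log q}.
\]
The values of the infinite concatenations of the words $w10$, $w\in W_n$, all lie in $\U_q^{(2^{\aleph_0})}$. By Moran's formula they form a set of dimension $\log|W_n|/((n+2)\log q)$. Letting $n\to\f$ gives $\dim_H\U_q^{(2^{\aleph_0})}\ge\dim_HE_q$, and the reverse inequality is trivial.
\end{proof}

\section{An example and a final remark}\label{sec:remarks}

The points in Lemma \ref{lem:count} have the closed form $x_k=p-(M-y)q^{-k}$. They increase to the point $p$, which has $\aleph_0$ expansions.

\begin{example}
Take $q=5/2$, which lies between $q_c$ and $q^*$. Then $p=2/3$, $b=16/15$ and $M=5/3$. The periodic orbit
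\[
\frac{20}{21}\ \overset{T_1}{\longmapsto}\ \frac{29}{21}\ \overset{T_q}{\longmapsto}\ \frac{20}{21}
\]
stays in $F$, so $20/21\in\U_q\cap(p,1)$. Consequently $\frac23-\frac57\left(\frac25\right)^k$ has exactly $k$ expansions for each $k\ge1$.
\end{example}

\begin{remark}
No value of $\dim_HE_q$ or $\dim_H\U_q$ was needed above. For $q>q^*$ these are $\log q^*/\log q$ and $\log q_c/\log q$, by \cite{NW} and \cite{ZLL} respectively. They are used in \cite{DJKL} to refine Theorem \ref{th:3}\,(ii) to an equality of Hausdorff measures, a refinement that we have not reproved.
\end{remark}

\end{document}
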